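\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bD}{\mathbf D}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
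\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\wx}{\langle\mathbf x\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Homogenization of the higher-order Schr\"odinger-type equations:
estimates uniform in time\\ and the exact order of the error}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_\eps=b(\bD)^*g(\bx/\eps)b(\bD)$ be a strongly elliptic operator of order $2p$ in
$L_2(\R^d;\CC^n)$ with bounded measurable periodic coefficients, and let $A^0$ be the effective
operator. Suslina proved that the $(H^{2p+1}\to L_2)$-norm of $e^{-i\tau A_\eps}-e^{-i\tau A^0}$
is at most $C(1+|\tau|)\eps$. We show that, after insertion of the weights $\wx^{\pm1}$, the error
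is $O(\eps)$ uniformly in $\tau\in\R$, and that data of class $H^2$ suffice for every $p$.
With a corrector independent of time, the same bound holds for the error in $L_2(\R^d)$.
Next, for every such operator we find the exact order of the error, jointly in $\eps$, in the length
$T\le\infty$ of the time interval, and in the radius $R\le\infty$ of the ball where the data are
given and the solution is observed. This is done for data in any $H^s$, $s\ge0$. Suslina's
estimates follow from the case $R=\infty$. For smooth data the exact rate is $\eps^\kappa$, and for
$d\ge2$ the possible values of $\kappa$ are $1,\dots,p$ and the even numbers up to $2p$.

\medskip\noindent\textbf{Mathematics Subject Classification 2020.} Primary 35B27.

\smallskip\noindent\textbf{Keywords.} Homogenization, Schr\"odinger-type equations,
operator error estimates, large time.
\end{abstract}

\section*{Introduction}

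We study the small period limit for evolution equations generated by periodic differential operators
(DOs) in $\R^d$. For the general background, see the monographs \cite{BeLP,ZhKO}.

\subsection{Operator error estimates}

Let $A_\eps=b(\bD)^*g(\bx/\eps)b(\bD)$ act in $L_2(\R^d;\CC^n)$. Here $g$ is a periodic, bounded,
uniformly positive $(m\times m)$-matrix-valued function, and $b(\bD)$ is a homogeneous DO of order $p$
whose symbol has rank $n$. Let $A^0=b(\bD)^*g^0b(\bD)$ be the effective operator. The resolvents of
$A_\eps$ and $A^0$ differ by $O(\eps)$ in the operator norm. This is due to Birman and Suslina
\cite{BSu1} for $p=1$; for $p\ge2$ see \cite{Ven,KuSu} and the refinements in \cite{SlSu1,SlSu2}.

For the unitary groups one needs smooth data. For $p=1$, the bound $C(1+|\tau|)\eps$ in the
$(H^3\to L_2)$-norm was found in \cite{BSu2}. Its sharpness, and improvements under conditions on the first
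threshold coefficients, were studied in \cite{Su1,D}; correctors were considered in \cite{Su3}.
For $p\ge2$, the best results known to us are those of Suslina \cite[Theorems 5.1 and 5.3]{Su2}:
\begin{align}
\label{old1}
\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\|_{H^{2p+1}\to L_2}&\le C(1+|\tau|)\eps,\\
\label{old2}
\|e^{-i\tau A_\eps}-e^{-i\tau A^0}\|_{H^{2p+2}\to L_2}&\le C(1+|\tau|)\eps^2
\quad\text{if } G(\bth)\equiv0 .
\end{align}
Here $G(\bth)$ is a threshold coefficient recalled in Subsection \ref{ss:indices}.

These estimates give no information once $|\tau|$ reaches $\eps^{-1}$ or $\eps^{-2}$, respectively, and the
required smoothness grows with $p$. For the wave equation, longer times have been reached by adding dispersive
terms to the effective operator; see \cite{DLS,BG,ALR,DGR} and the survey \cite{CL}.
In the present paper the effective operator is always $A^0$.

\subsection{Main results}

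We work under the assumptions of \eqref{old1} and exclude the trivial case $A_\eps=A^0$.
Put $\wx=(1+|\bx|^2)^{1/2}$. Our first result (Theorem \ref{th:unif}) gives
\begin{equation}
\label{new1}
\sup_{\tau\in\R}\bigl\|\wx^{-1}(e^{-i\tau A_\eps}-e^{-i\tau A^0})\bphi\bigr\|_{L_2}
\le C\eps\|\wx\bphi\|_{H^2}.
\end{equation}
Thus, for localized data the local error does not grow with time, and two derivatives suffice instead
of $2p+1$. In general, neither the index $2$ nor the power of either weight can be lowered. The weight on the
left can be traded for a corrector: there is a partial isometry $W_\eps$, independent of $\tau$, such that
\begin{equation}
\label{new2}
\sup_{\tau\in\R}\bigl\|(e^{-i\tau A_\eps}-W_\eps e^{-i\tau A^0})\bphi\bigr\|_{L_2}
\le C\eps\|\wx\bphi\|_{H^2}.
\end{equation}
In both estimates the exponential may be replaced by any Borel function bounded by $1$.

Our second result describes the whole range between \eqref{old1} and the local estimates, with matching lower
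bounds. Let $\BB_R=\{|\bx|<R\}$ and $\BB_\infty=\R^d$. For $s\ge0$ and $T,R\in[1,\infty]$, put
\begin{equation}
\label{defE}
\cE_s(\eps,T,R)=\sup\bigl\{\|(e^{-i\tau A_\eps}-e^{-i\tau A^0})\bphi\|_{L_2(\BB_R)}:\
|\tau|\le T,\ \bphi\in C_0^\infty(\BB_R),\ \|\bphi\|_{H^s}\le1\bigr\}.
\end{equation}
With each operator we associate an integer $q\in[p,2p]$, an index $\nu\in\mathbb N\cup\{\infty\}$, and a
function $w(t,N)$ pieced together from finitely many monomials, with
$t^\nu\le w(t,N)\le\min\{1,Nt^\nu\}$ (if $\nu=\infty$, then $w=0$). Theorem \ref{th:exact} states that
\begin{equation}
\label{new3}
\cE_s(\eps,T,R)\asymp\eps^{\min\{s,q\}}+
\sup_{1\le\lambda\le1/\eps}\lambda^{-s}\,w\bigl(\eps\lambda,\min\{T\lambda^{2p},R\lambda\}\bigr)
\end{equation}
for small $\eps$, with constants independent of $\eps$, $T$, $R$. There is no assumption on the multiplicities
or crossings of the spectral bands. For scalar operators with $\nu<\infty$ we have $w=\min\{1,Nt^\nu\}$.
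Put $\kappa=\min\{q,\nu\}$. We mention three consequences.
\begin{itemize}
\item For $l=1,\dots,\kappa$ and $0\le\alpha\le1$,
\[
\cE_{l+1+\alpha(2p-1)}(\eps,T,R)\le CT^\alpha R^{1-\alpha}\eps^l .
\]
Estimates \eqref{old1} and \eqref{old2} are the cases $\alpha=1$, $l=1,2$.
\item The rate $\eps^\kappa$ cannot be improved for any $s$. In particular, the condition $G\equiv0$ is necessary
for \eqref{old2}. For $d\ge2$, the set of possible $\kappa$ is exactly $\{1,\dots,p\}\cup\{2,4,\dots,2p\}$.
\item If $m=n$ (for instance, $A_\eps=\Delta g(\bx/\eps)\Delta$) or $d=1$, then
\[
\cE_{2p}(\eps,T,\infty)\asymp\min\{1,T^{1/2}\eps^p\},\qquad
\cE_{p+1/2}(\eps,\infty,R)\asymp\min\{1,R^{1/2}\eps^p\}.
\]
\end{itemize}
We do not classify the functions $w$ that occur for general systems. Example \ref{ex:system} shows that
$w$ need not equal $\min\{1,Nt^\nu\}$.

\subsection{Method}

The first step follows the operator-theoretic approach of \cite{BSu1,BSu2,Su2}. Scaling, the Floquet--Bloch
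decomposition, and analytic perturbation theory reduce the problem to the comparison of two
$(n\times n)$-matrices $h(\bk)$ and $S(\bk)$ for small quasimomenta $\bk$. These works then estimate each fiber
separately. We also use cancellation between the fibers. A wave of frequency $\lambda$ leaves $\BB_R$ in time
$R\lambda^{1-2p}$, and only the phase error accumulated before that moment is seen in $\BB_R$.
This principle is familiar in scattering theory; cf.\ \cite{Bal} on uniform-in-time convergence of splitting methods.

The main difficulty is that the eigenvectors of $h(\bk)$ are not uniformly regular near band crossings.
To prove \eqref{new1} and \eqref{new2}, we take the energy as a new variable on each ray, as in stationary
scattering theory \cite{Y}, and express the resulting transform by contour integrals, which are insensitive to
crossings. The matrix $K$ arising there is akin to the spectral root of a selfadjoint operator function
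in the Virozub--Matsaev theory; see \cite{Ma}. To prove \eqref{new3}, we move the quasimomentum into the complex
domain, a device known from the theory of resonances \cite{Ge}. We combine it with the two-constants theorem and with
the preparation theorem for subanalytic functions of Parusi\'nski and Lion--Rolin; see \cite{LR}.

\subsection{Plan of the paper}

Section 1 deals with analytic matrix families. Section 2 describes the class of DOs. In Section 3 we construct the
matrix family of a periodic DO and compute $q$ and $\nu$ in several cases. The two main theorems are proved in
Section 4. Section 5 contains explicit estimates and the application to the Cauchy problem.

\subsection{Notation}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm; $|\cdot|$ also denotes
the operator norm of a matrix, and $\be_j$ are the standard basis vectors. The symbols $(\cdot,\cdot)$ and
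$\|\cdot\|$ without indices refer to $L_2$. Next, $\bD=-i\nabla$, $\widehat\bphi$ is the unitary Fourier transform,
$\|\bphi\|_{H^s}=\|\langle\bxi\rangle^s\widehat\bphi\|$, and $[f]$ is the operator of multiplication by $f$.
The relation $X\asymp Y$ means $cY\le X\le CY$ with positive constants. Constants may depend on the operator and
on fixed exponents such as $s$, but never on $\eps$, $\tau$, $T$, $R$. For $d=1$, the sphere $\Sph=\{\pm1\}$ carries
the counting measure.

\section{Abstract scheme: analytic matrix families}

\subsection{The family $h(\bk)$ and the function $w$}

Throughout this section we assume the following.

\begin{condition}\label{cond:h}
The $(n\times n)$-matrix-valued function $h(\bk)$ is holomorphic near $0\in\CC^d$ and Hermitian for real $\bk$.
Moreover, $h(\bk)=S(\bk)+O(|\bk|^{2p+1})$, where $S$ is a homogeneous polynomial of degree $2p$ and
$S(\bth)>0$ for $\bth\in\Sph$.
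\end{condition}

If $h\equiv S$, we put $\nu=\infty$. Otherwise, we define $\nu\ge1$ by
\[
h(\bk)=S(\bk)+V(\bk)+O(|\bk|^{2p+\nu+1}),\qquad V\not\equiv0\ \text{ homogeneous of degree }2p+\nu .
\]
Below, $t_0\in(0,1/4)$ is any sufficiently small fixed number; in particular, $h$ is holomorphic and bounded for
$|\bk|<4t_0$. Put
\[
J(\bk,\sigma)=e^{-i\sigma h(\bk)}-e^{-i\sigma S(\bk)},
\]
\[
\omega(t,N)=\max\{|J(t\bth,\sigma)|:\ \bth\in\Sph,\ |\sigma|\le Nt^{-2p}\},\qquad 0<t\le3t_0,\quad N\ge1 .
\]

\begin{proposition}\label{pr:w}
Let $\nu<\infty$. There is a continuous function $\Phi:[0,\infty)\to[0,\nu]$ with $\Phi(0)=\nu$, consisting of
finitely many linear pieces with rational coefficients and slopes in $[-1,0]$, with the following property. Put
\[
w(t,t^{-y})=t^{\Phi(y)}\quad(0<t<1,\ y\ge0),\qquad w(1,N)=1 .
\]
Then $\omega(t,N)\asymp w(t,N)$ for $0<t\le3t_0$ and $N\ge1$. The function $w$ is nondecreasing in each variable, and
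there is $\alpha_*\ge0$ such that
\begin{equation}
\label{wprop}
t^\nu\le w(t,N)\le\min\{1,Nt^\nu\},\qquad
w(at,a'N)\le a^{\alpha_*}a'\,w(t,N)\quad(a,a'\ge1,\ at\le1).
\end{equation}
\end{proposition}

\begin{proof}
Let $M=t^{-2p}h(t\bth)$. If $M\bu=\lambda\bu$ and $S(\bth)\bv=\mu\bv$, then
$\langle(f(M)-f(S(\bth)))\bv,\bu\rangle=(f(\lambda)-f(\mu))\langle\bv,\bu\rangle$ for any function $f$.
The norm of a matrix is comparable to its largest entry in any pair of orthonormal bases, and
$\max_{|\sigma|\le N}|e^{i\sigma x}-1|\asymp\min\{1,N|x|\}$. Hence
\begin{equation}
\label{flat}
\omega(t,N)\asymp\omega^\flat(t,N):=\max\bigl(\min\{1,N|\lambda-\mu|\}\,|\langle\bv,\bu\rangle|\bigr),
\end{equation}
where the maximum is over $\bth\in\Sph$ and all such eigenpairs with $|\bu|=|\bv|=1$. Taking $f(x)=x$, we also see that
$\omega(t,1)\asymp\max_{\bth}|M-S(\bth)|\asymp t^\nu$. By unitarity, $|J(\bk,j\sigma)|\le j|J(\bk,\sigma)|$ for real
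$\bk$ and $j\in\mathbb N$. Therefore
\begin{equation}
\label{doubl}
\omega(t,N)\le\omega(t,aN)\le2a\,\omega(t,N),\qquad a\ge1 .
\end{equation}

The positive function $\omega^\flat$ is defined by a first-order formula involving polynomials and the restriction of
$h$ to a small real cube. So it is globally subanalytic. We apply the preparation theorem (\cite{LR}; see also
\cite[Theorem 2.4]{CM}). In our situation it says the following. For small $t$ there are finitely many globally subanalytic
functions $1=\zeta_0(t)<\dots<\zeta_r(t)$ such that, with $\zeta_{r+1}=\infty$,
\[
\omega^\flat(t,N)\asymp a_j(t)\,|N-\eta_j(t)|^{r_j}\quad\text{in the strip }\ \zeta_j(t)<N<\zeta_{j+1}(t).
\]
Here $a_j$, $\eta_j$ are globally subanalytic and $r_j\in\mathbb Q$. By the Puiseux expansion, for small $t$
each of the functions $a_j$, $|\eta_j|$, $\zeta_j$ ($j\le r$) is either zero or comparable to $t^{-y}$ with some
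$y\in\mathbb Q$. Let $0=y_0<\dots<y_L$ be the nonnegative exponents that come from the $\zeta_j$ and $\eta_j$, and put
$y_{L+1}=\infty$.

If $C$ is large and $t$ is small, the region $Ct^{-y_i}\le N\le C^{-1}t^{-y_{i+1}}$ lies in a single strip. In this region
either $|N-\eta_j|\asymp N$ or $|N-\eta_j|\asymp|\eta_j|$. Thus $\omega\asymp t^{\alpha_i}N^{\beta_i}$ there, with
$\alpha_i,\beta_i\in\mathbb Q$. By \eqref{doubl}, this relation extends to $t^{-y_i}\le N\le t^{-y_{i+1}}$.
Put $\Phi(y)=\alpha_i-\beta_iy$ for $y_i\le y\le y_{i+1}$. The two definitions at $y_i$ agree, since both give the order of
$\omega(t,t^{-y_i})$. We have proved that $\omega\asymp w$.

Letting $t\to0$ in \eqref{doubl} and in the relations $\omega\le2$ and $\omega(t,1)\asymp t^\nu$, we obtain
$0\le\beta_i\le1$, $\Phi\ge0$, and $\Phi(0)=\nu$. In particular, $\alpha_i=\Phi(y_i)+\beta_iy_i\ge0$ and $\beta_L=0$.
Finally, $\log w$ is a continuous function of $(\log t,\log N)$, linear in each of finitely many sectors, with gradients
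$(\alpha_i,\beta_i)$. This gives the monotonicity and \eqref{wprop} with $\alpha_*=\max_i\alpha_i$.
\end{proof}

We put $w(t,\infty)=\sup_Nw(t,N)$. If $\nu=\infty$, then $J=0$, and we put $w=0$. The function $w$ is explicit under the
following condition.

\begin{condition}\label{cond:diag}
We have $\nu<\infty$, and $\langle V(\bth)\bv,\bv\rangle\ne0$ for some $\bth\in\Sph$ and some eigenvector $\bv$ of $S(\bth)$.
\end{condition}

This condition holds if $\operatorname{tr}V\not\equiv0$, and in particular if $n=1$ and $\nu<\infty$.

\begin{proposition}\label{pr:diag}
Under Condition {\rm\ref{cond:diag}}, we have $w(t,N)=\min\{1,Nt^\nu\}$.
\end{proposition}

\begin{proof}
Fix $\bth$ as in the condition. By Rellich's theorem \cite[Chapter II, \S6]{K}, the matrix $t^{-2p}h(t\bth)$ has eigenvalues
$\lambda_j(t)$ and orthonormal eigenvectors $\bu_j(t)$ analytic in $t$. If $\lambda_j(0)=\lambda_i(0)$, then
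\[
(\lambda_j(t)-\lambda_j(0))\langle\bu_j(t),\bu_i(0)\rangle=t^\nu\langle V(\bth)\bu_j(0),\bu_i(0)\rangle+O(t^{\nu+1}).
\]
For some such pair the coefficient of $t^\nu$ is nonzero, so $|\lambda_j(t)-\lambda_j(0)|\ge ct^\nu$. Taking
$\bu=\bu_j(t)$ and $\bv=\bu_j(0)$ in \eqref{flat}, we get $\omega\ge c\min\{1,Nt^\nu\}$.
Together with \eqref{wprop}, this gives $\Phi(y)=\max\{\nu-y,0\}$.
\end{proof}

\subsection{Estimates for complex $\bk$}

\begin{lemma}\label{l:complex}
Let $0<t\le t_0$ and $N\ge1$. If $|\re\bk|\le t$, $|\im\bk|\le t/N$, and $|\sigma|\le Nt^{-2p}$, then
$|J(\bk,\sigma)|\le Cw(t,N)$.
\end{lemma}

\begin{proof}
We may assume that $\nu<\infty$. Write $\bk=\bk_0+iy\bet$ with $\bk_0\in\R^d$, $\bet\in\Sph$, and $0\le y\le t/N$.
Consider $f(z)=J(\bk_0+z\bet,\sigma)$ in the half-disc $|z|\le2t$, $\im z\ge0$. On the diameter we have
$|f|\le Cw(3t,3^{2p}N)\le Cw(t,N)$ by Proposition \ref{pr:w}.

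In the half-disc, the matrices $h(\bk_0+z\bet)$ and $S(\bk_0+z\bet)$ differ from Hermitian ones by at most
$C_1t^{2p-1}\im z$, and from each other by at most $Ct^{2p+\nu}$. The Duhamel formula and \eqref{wprop} give
\[
|f(z)|\le CNt^\nu e^{C_1N\im z/t}\le CN\,w(t,N)\,e^{C_1N\im z/t}.
\]
So $f_1(z)=e^{iC_1Nz/t}f(z)$ is bounded by $Cw(t,N)$ on the diameter and by $CNw(t,N)$ on the arc. The harmonic measure of the
arc at $iy$ equals $\frac4\pi\arctan\frac y{2t}\le1/N$. Since $\log|f_1|$ is subharmonic,
$|f_1(iy)|\le CN^{1/N}w(t,N)$. It remains to note that $N^{1/N}\le2$ and $|f(iy)|\le e^{C_1}|f_1(iy)|$.
\end{proof}

If the ray is turned into the lower half-plane, the growth in $\sigma$ stops.

\begin{lemma}\label{l:damp}
There is $c_0\in(0,1)$ such that for $0<t\le t_0$, $0<a\le c_0$, $\bth\in\Sph$, and $\sigma\ge0$ we have
\[
|J((1-ia)t\bth,\sigma)|\le Cw\bigl(t,\min\{1+\sigma t^{2p},a^{-1}\}\bigr).
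\]
\end{lemma}

\begin{proof}
Let $\bk=(1-ia)t\bth$. By the Taylor formula,
\[
h(\bk)=h(t\bth)-iat^{2p}\bigl(2pS(\bth)+O(t+a)\bigr).
\]
Hence $(h(\bk)-h(\bk)^*)/2i\le-c_1at^{2p}$ with $c_1>0$, provided that $t_0$ and $c_0$ are small.
It follows that $|e^{-i\sigma h(\bk)}|\le e^{-c_1a\sigma t^{2p}}$ for $\sigma\ge0$. The same is true for $S(\bk)$.

Put $N=\min\{1+\sigma t^{2p},a^{-1}\}$, so that $|\im\bk|\le t/N$. If $\sigma t^{2p}\le N$, apply Lemma \ref{l:complex}.
Otherwise $N=a^{-1}$. Put $j=\lceil a\sigma t^{2p}\rceil$; then $N/2\le\sigma t^{2p}/j\le N$. The identity
$X^j-Y^j=\sum_{i=0}^{j-1}X^i(X-Y)Y^{j-1-i}$ yields
\[
|J(\bk,\sigma)|\le je^{-c_1(j-1)/2}|J(\bk,\sigma/j)|\le C|J(\bk,\sigma/j)|,
\]
and Lemma \ref{l:complex} applies to the right-hand side.
\end{proof}

\subsection{Spectral transforms of $h$ and $S$}

For $\mu_0>0$, let $\mathfrak G=L_2((0,\mu_0)\times\Sph;\CC^n)$, with variables $(\mu,\bth)$. Let $\chi$ be the indicator of the
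ball $\{|\bk|<t_0\}\subset\R^d$, and let $\chi_0$ be the indicator of the interval $(0,\mu_0^{2p})$.

\begin{proposition}\label{pr:F}
For sufficiently small $\mu_0$ there are operators $\cF,\cF^0:L_2(\R^d;\CC^n)\to\mathfrak G$ with the following properties.

\noindent$1^\circ$. We have $\cF\cF^*=\cF^0(\cF^0)^*=I$, and for any bounded Borel function $f$,
\[
\cF^*[f(\mu^{2p})]\cF=[\chi\cdot(f\chi_0)(h)],\qquad
(\cF^0)^*[f(\mu^{2p})]\cF^0=[\chi\cdot(f\chi_0)(S)].
\]
$2^\circ$. Let $l\in\mathbb N$, $l\le\nu$, and $a\ge0$. For all $\eps>0$ and all Schwartz functions $\bv$,
\begin{equation}
\label{Fest}
\bigl\|(1+\mu/\eps)^{-a}(\cF-\cF^0)\bv\bigr\|_{\mathfrak G}\le
C\bigl\|(1+|\bk|/\eps)^{-a}|\bk|^l\bigl(|\bv|+|\bk||\nabla\bv|\bigr)\bigr\|_{L_2(\R^d)}.
\end{equation}
\end{proposition}

\begin{proof}
We fix $\bth\in\Sph$. All estimates below are uniform in $\bth$.

\emph{Step 1: the new variable.} Let $B=S(\bth)^{1/2p}$. Its eigenvalues $\beta_1,\dots,\beta_n$ lie in a fixed interval
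$[\beta_-,\beta_+]\subset(0,\infty)$. By the holomorphic functional calculus,
\[
L(z):=z\bigl(z^{-2p}h(z\bth)\bigr)^{1/2p}=zB+O(|z|^{l+1})
\]
is holomorphic for $|z|<2t_0$ and Hermitian for real $z$. We have $L(t)^{2p}=h(t\bth)$. By Rellich's theorem, $L(t)$ has
eigenvalues $\ell_j(t)$ and orthonormal eigenvectors $\bu_j(t)$ analytic on $[0,t_0]$. Here $\ell_j(0)=0$ and
$\ell_j'=\langle L'\bu_j,\bu_j\rangle\in[\beta_-/2,2\beta_+]$. So, for $0<\mu<\mu_0$, the equation $\ell_j(t)=\mu$ has a unique
solution $t_j=t_j(\mu)\in(0,t_0)$, and
\begin{equation}
\label{tj}
\mu/(2\beta_+)\le t_j\le2\mu/\beta_- .
\end{equation}
Put $\mathbf a_j=\ell_j'(t_j)^{-1/2}\bu_j(t_j)$.

\emph{Step 2: contour integrals.} On the circle $|z|=3\mu/\beta_-$ we have $|(zB-\mu)^{-1}|\le(2\mu)^{-1}$.
Hence, for small $\mu_0$, all matrices of the segment joining $zB-\mu$ to $L(z)-\mu$ are invertible on this circle, and
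\[
(L(z)-\mu)^{-1}=(zB-\mu)^{-1}+O(\mu^{l-1}).
\]
By the argument principle, $\det(L(z)-\mu)$ has exactly $n$ zeros inside the circle, counting multiplicities.
By \eqref{tj}, they are $t_1,\dots,t_n$. Near these points,
$(L(z)-\mu)^{-1}=\sum_j(\ell_j(z)-\mu)^{-1}\bu_j(z)\bu_j(\bar z)^*$. Computing the residues, we obtain
\begin{equation}
\label{rho}
\rho_r:=\frac1{2\pi i}\oint z^r(L(z)-\mu)^{-1}dz=\sum_{j=1}^nt_j^r\,\mathbf a_j\mathbf a_j^*
=\mu^r\bigl(B^{-r-1}+O(\mu^l)\bigr),\qquad r=0,1 .
\end{equation}
In particular, $\rho_0$ is uniformly positive definite. The $n$ vectors $\mathbf o_j=\rho_0^{-1/2}\mathbf a_j$ satisfy
$\sum_j\mathbf o_j\mathbf o_j^*=I$, so they form an orthonormal basis of $\CC^n$. Put $P_j=\mathbf o_j\mathbf o_j^*$.
By \eqref{rho},
\begin{equation}
\label{K}
K:=\rho_0^{-1/2}\rho_1\rho_0^{-1/2}=\sum_jt_jP_j=\mu B^{-1}+O(\mu^{l+1}),\qquad
\rho_0^{1/2}=B^{-1/2}+O(\mu^l).
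\end{equation}

\emph{Step 3: the transforms.} Let $\by(t)=t^{(d-1)/2}\bv(t\bth)$, with components $y_1,\dots,y_n$. We define
\begin{equation}
\label{defF}
(\cF\bv)(\mu,\bth)=\sum_j\langle\by(t_j),\mathbf a_j\rangle\mathbf o_j
=\sum_jP_j\rho_0^{1/2}\by(t_j)=\sum_{r=1}^ny_r(K)\rho_0^{1/2}\be_r .
\end{equation}
The last expression does not involve the choice of branches, and it is continuous in $(\mu,\bth)$ if $\bv$ is continuous.
So the operators on the individual rays form a measurable family. According to the first expression, on each ray we
expand $\by(t)$ in the basis $\bu_j(t)$ and restrict the $j$th coefficient to the set where $t<t_0$ and $\ell_j(t)<\mu_0$.
Then we make the unitary change of variable $\mu=\ell_j(t)$ and apply the unitary matrix with columns $\mathbf o_j$.
This proves $1^\circ$ for $\cF$.

We define $\cF^0$ by the same construction with $S$ in place of $h$. Thus
$(\cF^0\bv)(\mu,\bth)=\sum_iP_i^0B^{-1/2}\by(t_i^0)$, where $t_i^0=\mu/\beta_i$ and $B=\sum_i\beta_iP_i^0$ is a spectral
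decomposition into rank-one projections.

\emph{Step 4: the estimate.} Since $\sum_jP_j=\sum_iP_i^0=I$, we have
\[
(\cF-\cF^0)\bv=\sum_{j,i}P_jP_i^0\rho_0^{1/2}\bigl(\by(t_j)-\by(t_i^0)\bigr)
+\sum_iP_i^0\bigl(\rho_0^{1/2}-B^{-1/2}\bigr)\by(t_i^0).
\]
By \eqref{K},
\[
(t_j-t_i^0)P_jP_i^0=P_j(K-\mu B^{-1})P_i^0=O(\mu^{l+1}).
\]
Hence each nonzero term of the double sum is at most $C\mu^{l+1}$ times the mean value of $|\by'|$ between $t_i^0$ and $t_j$.
On this interval $t\asymp\mu$, by \eqref{tj}. The terms of the second sum are at most $C\mu^l|\by(t_i^0)|$.
Put
\[
\Theta(t)=(1+t/\eps)^{-a}t^l\bigl(|\by(t)|+t|\by'(t)|\bigr),\qquad t>0,
\]
and let $\Theta^\star\ge\Theta$ be the uncentered Hardy--Littlewood maximal function of $\Theta$. We have shown that
\[
(1+\mu/\eps)^{-a}\,|((\cF-\cF^0)\bv)(\mu,\bth)|\le C\sum_i\Theta^\star(\mu/\beta_i).
\]
Now \eqref{Fest} follows from the maximal inequality in $L_2(0,\infty)$ and integration over $\bth$.
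\end{proof}

\section{Periodic differential operators in $L_2(\R^d;\CC^n)$}

\subsection{The operators $A_\eps$ and $A^0$}

We use the setting of \cite[Sections 2, 3]{Su2}. Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$, dual lattice
$\widetilde\Gamma$, and central Brillouin zone $\widetilde\Omega$. We normalize the measure on $\Omega$ to have mass one.
Then $\CC^n$ is identified with the subspace of constants in $L_2(\Omega;\CC^n)$. The orthogonal projection $P$ onto this
subspace is the mean value, also denoted by a bar, and $P^\perp=I-P$. The periodic Sobolev spaces are denoted by
$\widetilde H^s$.

Let $g$ be a $\Gamma$-periodic Hermitian $(m\times m)$-matrix-valued function with $g>0$ and $g,g^{-1}\in L_\infty$.
Let $b(\bxi)=\sum_{|\beta|=p}b_\beta\bxi^\beta$, where $p\ge2$ and the $b_\beta$ are constant $(m\times n)$-matrices. We assume that
$\operatorname{rank}b(\bth)=n$ for $\bth\in\Sph$. The selfadjoint operator $A_\eps$ is generated by the closed form
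$(g(\cdot/\eps)b(\bD)\bu,b(\bD)\bu)$ on $H^p(\R^d;\CC^n)$. We write $A=A_1$.

Let $\Lambda\in\widetilde H^p$ be the $(n\times m)$-matrix-valued solution of the cell problem
$b(\bD)^*g(b(\bD)\Lambda+\mathbf 1_m)=0$, $\overline\Lambda=0$. The effective matrix
\begin{equation}
\label{g0}
g^0=\overline{g(b(\bD)\Lambda+\mathbf 1_m)}=\overline g-\overline{(b(\bD)\Lambda)^*g\,b(\bD)\Lambda}
\end{equation}
is positive definite. The effective operator is $A^0=S(\bD)$, where $S(\bxi)=b(\bxi)^*g^0b(\bxi)$.

\subsection{The direct integral. The index $q$}

Let $A(\bk)=b(\bD+\bk)^*g\,b(\bD+\bk)$ be the operator in $L_2(\Omega;\CC^n)$ with form domain $\widetilde H^p$.
We write the composition of the scaling and Gelfand transformations in terms of Fourier series:
\begin{equation}
\label{gelf}
\bphi\longmapsto\sum_{\bga\in\widetilde\Gamma}\widehat\bphi(\bxi+\bga/\eps)\,e^{i\langle\bga,\cdot\rangle}\in L_2(\Omega;\CC^n),
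\qquad\bxi\in\eps^{-1}\widetilde\Omega .
\end{equation}
This mapping is unitary onto $L_2(\eps^{-1}\widetilde\Omega;L_2(\Omega;\CC^n))$. It takes $A_\eps$ to the direct integral of the
operators $\eps^{-2p}A(\eps\bxi)$.

Let $\widehat g_{\bga}$ be the Fourier coefficients of $g$. We define $q$ as the least order of vanishing at $\bk=0$ of the polynomials
\begin{equation}
\label{poly}
b(\bk+\bga)^*\,\widehat g_{\bga}\,b(\bk),\qquad 0\ne\bga\in\widetilde\Gamma .
\end{equation}
Clearly, $q\ge p$. If $q>p$, then $b(\bD)^*g\,b(\bk)=0$ for all $\bk$, whence
\begin{equation}
\label{qbig}
\Lambda b(\bk)=0,\qquad S(\bk)=b(\bk)^*\overline g\,b(\bk)\qquad(q>p).
\end{equation}
If all the polynomials \eqref{poly} vanish identically, then $A(\bk)$ does not mix different Fourier modes, and
$A_\eps=b(\bD)^*\overline g\,b(\bD)=A^0$. \emph{We exclude this case from now on.} Then $p\le q\le2p$.

\section{Application of the abstract results to $A(\bk)$}

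\subsection{The matrix family of the operator $A$}

As a map $\widetilde H^p\to\widetilde H^{-p}$, the operator $A(\bk)$ is a polynomial in $\bk$; we use this to extend it to
$\bk\in\CC^d$. The operator $A(0)$ has discrete spectrum and kernel $\CC^n$. Fix $\delta>0$ such that its positive eigenvalues are at
least $2\delta$. For small $\bk$, the operator $A_\perp(\bk)=P^\perp A(\bk)P^\perp$ is an isomorphism of
$P^\perp\widetilde H^p$ onto $P^\perp\widetilde H^{-p}$. Put
\[
Z(\bk)=-A_\perp(\bk)^{-1}P^\perp A(\bk)P:\ \CC^n\to P^\perp\widetilde H^p .
\]
The Fourier coefficients of $P^\perp A(\bk)P$ are the polynomials \eqref{poly}. Therefore
\begin{equation}
\label{Z}
Z(\bk)=Z_q(\bk)+O(|\bk|^{q+1}),\qquad Z(\bk)=\Lambda b(\bk)+O(|\bk|^{p+1}),
\end{equation}
where $Z_q\not\equiv0$ is a homogeneous polynomial of degree $q$. For small real $\bk$, consider the Schur complement
\begin{equation}
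\label{Schur}
E(\bk)=PA(\bk)P+PA(\bk)Z(\bk)=b(\bk)^*\overline g\,b(\bk)-Z(\bk)^*A_\perp(\bk)Z(\bk).
\end{equation}
It satisfies
\begin{equation}
\label{Emin}
\langle E(\bk)\bc,\bc\rangle=\min_{\bv\in P^\perp\widetilde H^p}\|g^{1/2}b(\bD+\bk)(\bc+\bv)\|^2,\qquad\bc\in\CC^n .
\end{equation}
By \eqref{g0} and \eqref{Z}, we have $E(\bk)=S(\bk)+O(|\bk|^{2p+1})$.

The next statement is a form of the threshold approximations of \cite{Ven,KuSu,SlSu1} in which the exact orders are tracked.

\begin{proposition}\label{pr:U}
There are functions $U(\bk):\CC^n\to\widetilde H^p$ and $h(\bk):\CC^n\to\CC^n$, holomorphic near $0\in\CC^d$, with the following
properties for small real $\bk$. The map $U(\bk)$ is an $L_2$-isometry onto the spectral subspace of $A(\bk)$ for the interval
$[0,\delta]$, and $A(\bk)U(\bk)=U(\bk)h(\bk)$. Moreover,
\begin{gather}
\label{Uexp}
PU=I+O(|\bk|^{2q}),\qquad P^\perp U=Z_q+O(|\bk|^{q+1}),\\
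\label{hexp}
h=E-\tfrac12(Z_q^*Z_qS+SZ_q^*Z_q)+O(|\bk|^{2p+2q+1}).
\end{gather}
In particular, $h$ satisfies Condition {\rm\ref{cond:h}}, and $S$ is the symbol of $A^0$.
\end{proposition}

\begin{proof}
For $|\zeta|=\delta$ and small complex $\bk$, the inverse $(A(\bk)-\zeta)^{-1}:\widetilde H^{-p}\to\widetilde H^p$ is given by a
Neumann series. So the Riesz projection $F(\bk)$ for this circle is holomorphic, and $F(0)=P$. Put
\[
U(\bk)=F(\bk)\bigl(PF(\bk)|_{\CC^n}\bigr)^{-1/2},\qquad h(\bk)=U(\bar\bk)^*A(\bk)U(\bk).
\]
For real $\bk$ we have $U^*U=I$, $UU^*=F$, and $AU=Uh$. Let $U_0=PU$ and $Y=P^\perp U$. Since $U_0$ is positive,
$U_0=(I-Y^*Y)^{1/2}$. Applying $P^\perp$ to the identity $AU=Uh$, we find
\[
Y=ZU_0+A_\perp^{-1}Yh .
\]
Since $h(0)=0$ and $U_0(0)=I$, this gives $Y=Z_q+O(|\bk|^{q+1})$. Hence $U_0=I-\frac12Z_q^*Z_q+O(|\bk|^{2q+1})$, and \eqref{Uexp} follows.
Now apply $P$ to the same identity and substitute the expression for $Y$. As $PAA_\perp^{-1}Y=-Z^*Y$, we obtain
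$EU_0=(U_0+Z^*Y)h$. Here $U_0+Z^*Y=I+\frac12Z_q^*Z_q+O(|\bk|^{2q+1})$, which yields \eqref{hexp}.
\end{proof}

From now on, $\nu$, $V$, $w$, $\cF$, $\cF^0$ refer to this family $h$. We take $t_0$ so small that Proposition \ref{pr:U} applies for
$|\bk|<4t_0$ and the real ball $|\bk|<t_0$ lies in $\widetilde\Omega$. We put
\[
\kappa=\min\{q,\nu\}.
\]

\subsection{The indices $q$ and $\nu$}\label{ss:indices}

By \cite[Proposition 1.5]{Su2}, which is taken from \cite{SlSu1}, the operator $G(\bth)$ in \eqref{old2} satisfies
\[
A(t\bth)F(t\bth)=t^{2p}S(\bth)P+t^{2p+1}G(\bth)+O(t^{2p+2}).
\]
On the other hand, $AF=UhU^*=hP+O(t^{3p})$ by \eqref{Uexp}. Since $p\ge2$, we conclude that
\begin{equation}
\label{G}
G\equiv0\iff\nu\ge2\iff\kappa\ge2 .
\end{equation}

\begin{proposition}\label{pr:ind}
$1^\circ$. If $m=n$ or $d=1$, then $q=p$, $\nu=2p$, and Condition {\rm\ref{cond:diag}} holds.

\noindent$2^\circ$. If $q>p$, then $\kappa=\nu=2(q-p)$, and Condition {\rm\ref{cond:diag}} holds.

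\noindent$3^\circ$. We always have $\kappa\in\{1,\dots,p\}\cup\{2,4,\dots,2p\}$. If $d\ge2$, each of these values is attained
by a scalar operator with $\nu=\kappa$.
\end{proposition}

\begin{proof}
$1^\circ$. Let $m=n$. Some $\widehat g_{\bga}$ with $\bga\ne0$ is nonzero, and $b(\bxi)$ is invertible for real $\bxi\ne0$. So $q=p$.
For small real $\bk\ne0$, we have $A(\bk)^{-1}=b(\bD+\bk)^{-1}g^{-1}(b(\bD+\bk)^*)^{-1}$. Hence
\[
E(\bk)^{-1}=PA(\bk)^{-1}|_{\CC^n}=b(\bk)^{-1}\,\overline{g^{-1}}\,(b(\bk)^*)^{-1}.
\]
Thus $E$ is homogeneous, and so $E=S$. By \eqref{hexp}, $\nu=2p$ and
$\operatorname{tr}V=-\operatorname{tr}(Z_q^*Z_qS)\not\equiv0$. If $d=1$, then $b(\bD)=b_pD^p$ and $A=D^p(b_p^*gb_p)D^p$, which is
a representation with $m=n$. The objects $q$ and $h$ depend only on $A(\bk)$.

$2^\circ$. By \eqref{qbig}, \eqref{Schur}, and \eqref{hexp}, we have $h-S=-Z_q^*A_\perp(0)Z_q+O(|\bk|^{2q+1})$.
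The leading term is nonpositive and not identically zero. So $\nu=2q-2p\le q$ and $\operatorname{tr}V\not\equiv0$.

$3^\circ$. If $q=p$, then $\kappa\le p$; otherwise $2^\circ$ applies. For the examples, let $n=1$, $m=d+1$,
$\Gamma=(2\pi\mathbb Z)^d$, $1\le j\le p$, and
\[
b(\bxi)=(\xi_1^p,\dots,\xi_d^p,\xi_1^{p-j}\xi_2^j)^{\mathrm T}.
\]
If $g=\operatorname{diag}(1,\dots,1,2+\cos x_1)$, the nonzero polynomials \eqref{poly} are
$\frac12(k_1\pm1)^{p-j}k_1^{p-j}k_2^{2j}$. Then $q=p+j$ and $\kappa=\nu=2j$.

Next, let $g=\mathbf 1_m+a(e^{ix_1}X+e^{-ix_1}X^*)$, where $X=(\be_1+\be_{d+1})\be_2^*$ and $a>0$ is small.
The nonzero polynomials \eqref{poly} are $aQ_\pm$, where
\[
Q_+(\bk)=\bigl((k_1+1)^p+(k_1+1)^{p-j}k_2^j\bigr)k_2^p,\qquad Q_-(\bk)=(k_1^p+k_1^{p-j}k_2^j)k_2^p .
\]
So $q=p$ and $h=E+O(|\bk|^{4p})$. We claim that $\nu=j$. The function $E$ is analytic in $(\bk,a)$ near the origin, and by \eqref{Schur},
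\[
E(\bk)=|b(\bk)|^2-a^2\sum_\pm\frac{Q_\pm(\bk)^2}{|b(\bk\pm\be_1)|^2}+O(a^3).
\]
Hence the coefficient of $t^{2p+j}$ in $E(t\be_2)$ is $-2a^2+O(a^3)\ne0$, and $\nu\le j$.
Conversely, the minimizer $v$ in \eqref{Emin} is unique and therefore depends on $x_1$ only. For such $v$, the function
$u=(D_1+k_1)^pv$ runs over all $L_2$-functions of $x_1$ with zero mean. We have
\[
\|b(\bD+\bk)(1+v)-(b(\bk)+u\be_1)\|\le C|\bk|^j\|u\|\le C|\bk|^j\|b(\bk)+u\be_1\| .
\]
So $E(\bk)=(1+O(|\bk|^j))\min_u\|g^{1/2}(b(\bk)+u\be_1)\|^2$. This minimum is homogeneous of degree $2p$ in $\bk$.
Hence $\nu\ge j$, and $\kappa=\nu=j$.
\end{proof}

\begin{example}\label{ex:system}
Take the last operator with $j=1$. Denote its Schur complement by $E_+$ and write
$t^{-2p}E_+(t\bth)=e_0+e_1t+e_2t^2+O(t^3)$, where $e_i=e_i(\bth)$ and $e_1\not\equiv0$. Consider the system with $n=2$,
coefficient $g(\bx)\oplus g(-\bx)$, and symbol $(b\oplus b)\Xi$, where
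$\Xi=2^{-1/2}\left(\begin{smallmatrix}1&2\\1&-2\end{smallmatrix}\right)$. By \eqref{Emin},
$E(\bk)=\Xi^*\operatorname{diag}(E_+(\bk),E_+(-\bk))\,\Xi$. Therefore
\[
t^{-2p}h(t\bth)=\begin{pmatrix}e_0+e_2t^2&2e_1t\\2e_1t&4(e_0+e_2t^2)\end{pmatrix}+O(t^3).
\]
Up to $O(t^3)$, the eigenvalues are shifted by $t^2(e_2-\frac{4e_1^2}{3e_0})$ and $t^2(4e_2+\frac{4e_1^2}{3e_0})$.
If $e_1\ne0$, these shifts do not both vanish, and the eigenvectors turn by an angle of order $t$. By \eqref{flat},
$w=\max\{t,\min\{1,Nt^2\}\}$. Here $\kappa=1$, although the band functions agree with the effective ones up to a relative error $O(t^2)$.
\end{example}

\section{Approximation for the operator exponential of $A_\eps$}

\subsection{Reduction to a Fourier multiplier}

Let $\Pi_\eps$ be the Fourier multiplier with symbol $\chi(\eps\bxi)$, and put $h_\eps(\bxi)=\eps^{-2p}h(\eps\bxi)$.
By $f(h_\eps)\Pi_\eps$ we denote the multiplier with symbol $\chi(\eps\bxi)f(h_\eps(\bxi))$.

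\begin{lemma}\label{l:red}
Let $s\ge0$ and $0<\eps\le1$, and let $f$ be a Borel function with $|f|\le1$. Then
\[
\|I-\Pi_\eps\|_{H^s\to L_2}\le C\eps^s,\qquad
\|f(A_\eps)-f(h_\eps)\Pi_\eps\|_{H^s\to L_2}\le C\eps^{\min\{s,q\}} .
\]
\end{lemma}

\begin{proof}
The first bound is obvious. The mapping \eqref{gelf} takes $\Pi_\eps\bphi$ to the constant function
$\bc=\chi(\bk)\widehat\bphi(\bxi)$, where $\bk=\eps\bxi$. By Proposition \ref{pr:U},
\[
f(\eps^{-2p}A(\bk))\bc-f(h_\eps(\bxi))\bc=f(\eps^{-2p}A(\bk))(I-U(\bk))\bc+(U(\bk)-I)f(h_\eps(\bxi))\bc .
\]
By \eqref{Uexp}, the norm of the right-hand side is at most $C|\bk|^q|\bc|\le C|\eps\bxi|^{\min\{s,q\}}|\widehat\bphi(\bxi)|$.
\end{proof}

\subsection{Estimates uniform in time}

Let $(\Psi_\eps\bphi)(\bk)=\eps^{-d/2}\widehat\bphi(\bk/\eps)$; this operator is unitary. Put
\[
\cF_\eps=\cF\Psi_\eps,\qquad\cF_\eps^0=\cF^0\Psi_\eps,\qquad W_\eps=\cF_\eps^*\cF_\eps^0 .
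\]
Then $W_\eps$ is a partial isometry in $L_2(\R^d;\CC^n)$. It is built from the matrix $h$ by formula \eqref{defF};
in contrast to the classical correctors, it is not a differential operator.

\begin{thm}\label{th:unif}
Let $l\in\{1,\dots,\kappa\}$, $s\ge0$, and $0<\eps\le1$. For any Borel function $f$ with $|f|\le1$ we have
\begin{align}
\label{u1}
\|\wx^{-1}(f(A_\eps)-f(A^0))\bphi\|&\le C\eps^l\|\wx\bphi\|_{H^{l+1}},\\
\label{u2}
\|(f(A_\eps)-W_\eps f(A^0))\bphi\|&\le C\eps^l\|\wx\bphi\|_{H^{l+1}},\\
\label{u3}
\|(f(A_\eps)-W_\eps f(A^0)W_\eps^*)\bphi\|&\le C\eps^{\min\{s,q\}}\|\bphi\|_{H^s},\\
\label{u4}
\|\wx^{-1}(W_\eps-I)\bphi\|&\le C\eps^l\|\bphi\|_{H^{l+1}} .
\end{align}
The constants do not depend on $f$. In particular, for $f(\lambda)=e^{-i\tau\lambda}$ the estimates are uniform in $\tau\in\R$.
\end{thm}

\begin{proof}
It suffices to consider Schwartz functions. Let $f_\eps$ be the operator of multiplication by $f((\mu/\eps)^{2p})$ in $\mathfrak G$.
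By Proposition \ref{pr:F}($1^\circ$), the projections $\mathcal P_\eps=\cF_\eps^*\cF_\eps$ and
$\mathcal P_\eps^0=(\cF_\eps^0)^*\cF_\eps^0$ are Fourier multipliers whose symbols equal $I$ for $0<|\bxi|<c/\eps$. Hence
\begin{equation}
\label{proj}
\|I-\mathcal P_\eps\|_{H^s\to L_2}+\|I-\mathcal P_\eps^0\|_{H^s\to L_2}\le C\eps^s .
\end{equation}
The same statement gives $\cF_\eps^*f_\eps\cF_\eps=f(h_\eps)\Pi_\eps\mathcal P_\eps$ and $\cF_\eps^0f(A^0)=f_\eps\cF_\eps^0$. Therefore
\[
W_\eps f(A^0)=\cF_\eps^*f_\eps\cF_\eps^0,\qquad
W_\eps f(A^0)W_\eps^*=\cF_\eps^*f_\eps\cF_\eps=f(h_\eps)\Pi_\eps\mathcal P_\eps .
\]
Now \eqref{u3} follows from Lemma \ref{l:red} and \eqref{proj}.

Substituting $\bv=\Psi_\eps\bphi$ in \eqref{Fest}, for $a=0$ and $a=l+1$ we get
\begin{equation}
\label{Feps}
\|(1+\mu/\eps)^{-a}(\cF_\eps-\cF_\eps^0)\bphi\|_{\mathfrak G}
\le C\eps^l\bigl\|\langle\bxi\rangle^{l+1-a}(|\widehat\bphi|+|\nabla\widehat\bphi|)\bigr\|
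\le C\eps^l\|\wx\bphi\|_{H^{l+1-a}} .
\end{equation}
Since $W_\eps f(A^0)W_\eps^*-W_\eps f(A^0)=\cF_\eps^*f_\eps(\cF_\eps-\cF_\eps^0)$, estimate \eqref{u2} follows from \eqref{u3} with $s=l$
and \eqref{Feps} with $a=0$.

Next, for a Schwartz function $\bpsi$,
\[
((W_\eps-\mathcal P_\eps^0)\bphi,\bpsi)=(\cF_\eps^0\bphi,(\cF_\eps-\cF_\eps^0)\bpsi)_{\mathfrak G}.
\]
We have
\[
\|(1+\mu/\eps)^{l+1}\cF_\eps^0\bphi\|_{\mathfrak G}\le\|(I+(A^0)^{1/2p})^{l+1}\bphi\|\le C\|\bphi\|_{H^{l+1}} .
\]
Applying \eqref{Feps} with $a=l+1$ to $\bpsi$, we bound the inner product by $C\eps^l\|\bphi\|_{H^{l+1}}\|\wx\bpsi\|$.
Together with \eqref{proj}, this proves \eqref{u4}. Finally, $f(A^0)$ is a contraction in $H^{l+1}$. So \eqref{u1} follows from
\eqref{u2} and from \eqref{u4} applied to $f(A^0)\bphi$.
\end{proof}

\subsection{The exact order of the error}

Recall the definition \eqref{defE}, and put
\[
\cM_s(\eps,T,R)=\eps^{\min\{s,q\}}+\sup_{1\le\lambda\le1/\eps}\lambda^{-s}\,w\bigl(\eps\lambda,\min\{T\lambda^{2p},R\lambda\}\bigr).
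\]

\begin{thm}\label{th:exact}
Let $s\ge0$. There are positive constants $c$, $C$, $\eps_0$, depending only on $A$ and $s$, such that
\[
c\,\cM_s(\eps,T,R)\le\cE_s(\eps,T,R)\le C\,\cM_s(\eps,T,R),\qquad T,R\in[1,\infty],\quad0<\eps\le\eps_0 .
\]
The upper estimate holds for $0<\eps\le1$.
\end{thm}

\begin{proof}
Both quantities are nondecreasing in $T$ and $R$, and their values at infinity are the suprema of their values for finite
$T$ and $R$. So we assume that $T,R<\infty$. For given $\tau$, put $J_\eps(\bxi)=J(\eps\bxi,\tau\eps^{-2p})$ and
\[
\mathcal I(\bphi,\bpsi)=\int_{|\bxi|<t_0/\eps}\langle J_\eps(\bxi)\widehat\bphi(\bxi),\widehat\bpsi(\bxi)\rangle\,d\bxi .
\]
By Lemma \ref{l:red}, for any $s'\ge0$,
\begin{equation}
\label{redI}
\bigl|((e^{-i\tau A_\eps}-e^{-i\tau A^0})\bphi,\bpsi)-\mathcal I(\bphi,\bpsi)\bigr|
\le C\eps^{\min\{s',q\}}\|\bphi\|_{H^{s'}}\|\bpsi\| .
\end{equation}

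\emph{Step 1: the upper estimate.} Let $\bphi,\bpsi\in C_0^\infty(\BB_R)$ and $0\le\tau\le T$. For negative $\tau$ one uses the
complex conjugate contour and the identity $J(\bar\bk,-\sigma)=J(\bk,\sigma)^*$. Put $r_*=t_0/\eps$. In polar coordinates,
\[
\mathcal I(\bphi,\bpsi)=\int_{\Sph}d\bth\int_0^{r_*}
\langle J_\eps(z\bth)\widehat\bphi(z\bth),\widehat\bpsi(\bar z\bth)\rangle\,z^{d-1}dz .
\]
The integrand is holomorphic for $|z|<2r_*$. We replace the segment $[0,r_*]$ by the contour
\[
z(r)=r-i\beta(r),\qquad\beta(r)=c_0R^{-1}\min\{r,1,r_*-r\},\qquad0\le r\le r_* .
\]
Apply Lemma \ref{l:damp} with $t=\eps r$ and $a=\beta(r)/r$. Let $\lambda=\max\{1,r\}$. If $r\le r_*/2$, then $a^{-1}=R\lambda/c_0$.
By the monotonicity of $w$ and \eqref{wprop},
\[
|J_\eps(z(r)\bth)|\le Cw\bigl(\eps\lambda,\min\{T\lambda^{2p},R\lambda\}\bigr)\le C\lambda^s\cM_s .
\]
If $r>r_*/2$, then $|J_\eps(z(r)\bth)|\le C\le C'(\eps r)^s\le C'\lambda^s\cM_s$. Since $|z(r)|\le2r$ and $|z'(r)|\le2$, we obtain
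\[
|\mathcal I(\bphi,\bpsi)|\le C\cM_s\int_{\R^d}\langle\bxi\rangle^s\phi^\sharp(\bxi)\psi^\sharp(\bxi)\,d\bxi,
\qquad\phi^\sharp(\bxi):=\sup_{\bet\in\R^d,\ |\bet|\le1/R}|\widehat\bphi(\bxi+i\bet)|,
\]
with $\psi^\sharp$ defined similarly. We now use an inequality of Plancherel--P\'olya type. By the Taylor expansion,
\[
\phi^\sharp\le\sum_\alpha\frac1{\alpha!}\,|\widehat{\bphi_\alpha}|,\qquad\bphi_\alpha(\bx)=(\bx/R)^\alpha\bphi(\bx).
\]
Let $\vartheta\in C_0^\infty(\BB_2)$ be equal to $1$ on $\BB_1$. Then $\bphi_\alpha=(\bx/R)^\alpha\vartheta(\bx/R)\bphi$. As $R\ge1$, the
derivatives of the factor $(\bx/R)^\alpha\vartheta(\bx/R)$ up to any fixed order are bounded by $C3^{|\alpha|}$. So
$\|\bphi_\alpha\|_{H^s}\le C3^{|\alpha|}\|\bphi\|_{H^s}$, and $\|\langle\bxi\rangle^s\phi^\sharp\|\le C\|\bphi\|_{H^s}$.
Likewise, $\|\psi^\sharp\|\le C\|\bpsi\|$. Hence $|\mathcal I(\bphi,\bpsi)|\le C\cM_s\|\bphi\|_{H^s}\|\bpsi\|$.
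Together with \eqref{redI} for $s'=s$, this gives the upper estimate.

\emph{Step 2: scaling.} For $\lambda\ge1$, the unitary operator $(\mathcal D_\lambda\bphi)(\bx)=\lambda^{d/2}\bphi(\lambda\bx)$ satisfies
$A_\eps\mathcal D_\lambda=\lambda^{2p}\mathcal D_\lambda A_{\eps\lambda}$ and $A^0\mathcal D_\lambda=\lambda^{2p}\mathcal D_\lambda A^0$.
Its norm in $H^s$ is at most $\lambda^s$. Consequently,
\[
\cE_s(\eps,T,R)\ge\lambda^{-s}\cE_s(\eps\lambda,T\lambda^{2p},R\lambda).
\]
We shall prove that, for some $\eps_0>0$,
\begin{equation}
\label{low}
\cE_s(\eps,N,N)\ge c\,(\eps^q+w(\eps,N)),\qquad0<\eps\le\eps_0,\quad N\ge1 .
\end{equation}
This implies the lower estimate. Indeed, for $1\le\lambda\le\eps_0/\eps$ it gives
\[
\cE_s(\eps,T,R)\ge c\lambda^{-s}\Bigl((\eps\lambda)^q+w\bigl(\eps\lambda,\min\{T\lambda^{2p},R\lambda\}\bigr)\Bigr).
\]
The values $\lambda=1$ and $\lambda=\eps_0/\eps$ yield the term $\eps^{\min\{s,q\}}$. The values $\lambda>\eps_0/\eps$ contribute at most
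$C\eps^s$ to $\cM_s$, because $w\le1$.

\emph{Step 3: the term $\eps^q$ in \eqref{low}.} By \eqref{Uexp}, for some $0\ne\bga\in\widetilde\Gamma$ the Fourier coefficient of
$U(\bk)$ has the form $U_{\bga}(\bk)=Q(\bk)+O(|\bk|^{q+1})$, where $Q\not\equiv0$ is a homogeneous polynomial of degree $q$.
Fix $\bphi\in C_0^\infty(\BB_1)$ with $\bpsi:=Q(\bD)\bphi\ne0$. Let
\[
f(\lambda)=\int e^{-i\tau\lambda}\eta(\tau)\,d\tau,\qquad0\le\eta\in C_0^\infty(-1,1),\quad\int\eta=1 .
\]
We take the support of $\eta$ so close to $0$ that $(Q(\bD)f(A^0)\bphi,\bpsi)\ne0$. The quantity
\[
X_\eps=\bigl((f(A_\eps)-f(A^0))\bphi,\;e^{i\langle\bga,\bx\rangle/\eps}\bpsi\bigr)
\]
satisfies $|X_\eps|\le C\cE_s(\eps,1,1)$. Replacing $\bphi$ and $\bpsi$ by $\Pi_\eps\bphi$ and $\Pi_\eps\bpsi$ changes $X_\eps$ by
$O(\eps^{q+1})$. After this replacement the term with $A^0$ vanishes, because the Fourier supports are disjoint.
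Since $f$ decays rapidly,
\[
f(\eps^{-2p}A(\bk))=U(\bk)f(\eps^{-2p}h(\bk))U(\bk)^*+O(\eps^{q+1}),\qquad|\bk|<t_0 .
\]
On constants, $U(\bk)^*$ acts as the matrix $U_0(\bk)=PU(\bk)$. Using \eqref{gelf}, we arrive at
\[
X_\eps=\int_{|\bxi|<t_0/\eps}\bigl\langle U_{\bga}(\eps\bxi)f(h_\eps(\bxi))U_0(\eps\bxi)\widehat\bphi(\bxi),
\widehat\bpsi(\bxi)\bigr\rangle\,d\bxi+O(\eps^{q+1}).
\]
By dominated convergence, $\eps^{-q}X_\eps\to(Q(\bD)f(A^0)\bphi,\bpsi)\ne0$. Thus
$\cE_s(\eps,N,N)\ge\cE_s(\eps,1,1)\ge c\eps^q$ for small $\eps$.

\emph{Step 4: the term $w(\eps,N)$ in \eqref{low}.} We may assume that $\nu<\infty$. Let $L\ge1$ be a number to be fixed below, and let
$2\eps L<t_0$. Choose $\bxi_0\in\R^d$ with $|\bxi_0|=L$, a time $\tau$ with $|\tau|\le NL^{-2p}$, and unit vectors $\bc,\bc'$ such that
\[
|\langle J_\eps(\bxi_0)\bc,\bc'\rangle|=|J_\eps(\bxi_0)|=\omega(\eps L,N)=:\omega_0 .
\]
We claim that, with $\varrho=N|\bxi-\bxi_0|/L$ and with a constant independent of $L$, $N$, $\eps$,
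\begin{equation}
\label{osc}
|\chi(\eps\bxi)J_\eps(\bxi)-J_\eps(\bxi_0)|\le C\omega_0\,\varrho\,(1+\varrho)^{2p+\alpha_*},\qquad\bxi\in\R^d .
\end{equation}
Indeed, Lemma \ref{l:complex} with $(2\eps L,4^pN)$ in place of $(t,N)$ shows that $|J_\eps|\le C\omega_0$ in the complex ball
$|\bxi-\bxi_0|\le4^{-p}L/N$. For $\varrho\le4^{-p}$, the claim then follows from the Schwarz lemma. Next, we always have
$|\bxi|\le L(1+\varrho)$. So for real $\bxi$ with $0<|\bxi|<t_0/\eps$, Proposition \ref{pr:w} gives
\[
|J_\eps(\bxi)|\le\omega\bigl(\eps|\bxi|,N(1+\varrho)^{2p}\bigr)\le C(1+\varrho)^{2p+\alpha_*}\omega_0 .
\]
This proves \eqref{osc} for $\varrho>4^{-p}$.

Fix $\zeta\in C_0^\infty(\BB_1)$ with $\|\zeta\|=1$, and put
\[
\bphi(\bx)=N^{-d/2}\zeta(\bx/N)e^{i\langle\bxi_0,\bx\rangle}\bc,\qquad
\bpsi(\bx)=N^{-d/2}\zeta(\bx/N)e^{i\langle\bxi_0,\bx\rangle}\bc' .
\]
Then $\mathcal I(\bphi,\bpsi)$ is the mean of $\chi(\eps\bxi)\langle J_\eps(\bxi)\bc,\bc'\rangle$ with respect to the probability density
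$N^d|\widehat\zeta(N(\bxi-\bxi_0))|^2$. By \eqref{osc}, $|\mathcal I(\bphi,\bpsi)|\ge\omega_0(1-C/L)$. We now fix $L$ so that $C/L\le1/2$.
The functions $\bphi$, $\bpsi$ are supported in $\BB_N$, and each of their Sobolev norms is bounded uniformly in $N$ and $\eps$.
So \eqref{redI} with $s'=q$ yields
\[
w(\eps,N)\le w(\eps L,N)\le C\omega_0\le C\bigl(\cE_s(\eps,N,N)+\eps^q\bigr).
\]
Together with Step 3, this proves \eqref{low}.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{th:unif} and \ref{th:exact} do not use the restriction $p\ge2$. So both theorems hold for second-order
operators as well. Theorem \ref{th:unif} also applies to $\cos(\tau A_\eps^{1/2})$ and to the spectral projections of $A_\eps$.
\end{rem}

\section{Homogenization of the Schr\"odinger-type equation}

\subsection{Explicit estimates and their sharpness}

In this subsection, lower bounds are understood to hold for $0<\eps\le\eps_0$, and $\infty^0=1$.

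\begin{corollary}\label{cor:gen}
Let $l\in\{1,\dots,\kappa\}$ and $0\le\alpha\le1$. For $T,R\in[1,\infty]$ and $0<\eps\le1$ we have
\begin{equation}
\label{interp}
\cE_{l+1+\alpha(2p-1)}(\eps,T,R)\le CT^\alpha R^{1-\alpha}\eps^l .
\end{equation}
On the other hand, $\cE_s(\eps,1,1)\ge c\eps^\kappa$ for every $s\ge0$.
\end{corollary}

\begin{proof}
In Theorem \ref{th:exact}, use $w(t,N)\le Nt^l$ and
$\min\{T\lambda^{2p},R\lambda\}\le T^\alpha R^{1-\alpha}\lambda^{1+\alpha(2p-1)}$. For the lower bound, take $\lambda=1$ and use \eqref{wprop}.
\end{proof}

By \eqref{G}, the cases $\alpha=1$, $l=1,2$ of \eqref{interp} are \eqref{old1} and \eqref{old2}. If $G\not\equiv0$, then no Sobolev norm gives
an error $o(\eps)$ uniformly for $|\tau|\le1$.

\begin{rem}
The constants in \eqref{interp} and in Theorem \ref{th:unif} can be chosen to depend only on $d$, $p$, $n$, $s$, $\Gamma$,
$\|g^{\pm1}\|_{L_\infty}$, and the upper and lower bounds for $b(\bth)^*b(\bth)$. Indeed, these data control the radius of a ball where $U$ and $h$
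are holomorphic, and their bounds in this ball. By the Schwarz lemma, they also control the constants in $U-I=O(|\bk|^q)$ and
$h-S=O(|\bk|^{2p+l})$. With these bounds, Lemmas \ref{l:complex} and \ref{l:damp} and Step 1 above remain valid with $\min\{1,Nt^l\}$ in place of $w$,
and Proposition \ref{pr:w} is not needed.
\end{rem}

\begin{corollary}\label{cor:diag}
Suppose that Condition {\rm\ref{cond:diag}} holds. Then for $s\ge0$ and $T,R\in[1,\infty]$ we have
\begin{align}
\label{glob}
\cE_s(\eps,T,\infty)&\asymp\eps^{\min\{s,q\}}+\bigl(\min\{1,T\eps^\nu\}\bigr)^{\min\{1,\,s/(2p+\nu)\}},\\
\label{loc}
\cE_s(\eps,\infty,R)&\asymp\eps^{\min\{s,q\}}+\bigl(\min\{1,R\eps^\nu\}\bigr)^{\min\{1,\,s/(1+\nu)\}}.
\end{align}
The upper estimates hold for every operator with $\nu<\infty$. If $m=n$ or $d=1$, then
\[
\cE_{2p}(\eps,T,\infty)\asymp\min\{1,T^{1/2}\eps^p\},\qquad
\cE_{p+1/2}(\eps,\infty,R)\asymp\min\{1,R^{1/2}\eps^p\}.
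\]
\end{corollary}

\begin{proof}
If $a>0$ and $X\ge\eps^a$, then
\[
\sup_{1\le\lambda\le1/\eps}\lambda^{-s}\min\{1,X\lambda^a\}=(\min\{1,X\})^{\min\{1,s/a\}} .
\]
We use this with $(X,a)=(T\eps^\nu,2p+\nu)$ and with $(X,a)=(R\eps^\nu,1+\nu)$. It remains to apply Theorem \ref{th:exact}, relation \eqref{wprop}, and
Propositions \ref{pr:diag} and \ref{pr:ind}.
\end{proof}

For the scalar operators with $\nu=1$ and $\nu=2$ constructed in Proposition \ref{pr:ind}($3^\circ$), relation \eqref{glob} shows that
\eqref{old1} and \eqref{old2} are sharp with respect to $s$, $\tau$, and $\eps$. The next statement applies to all the examples from that proposition.
It shows that \eqref{u1} is sharp as well.

\begin{proposition}
Let $n=1$, $\nu\le q$, and $s,\sigma_1,\sigma_2\ge0$. Suppose that
\[
\|\wx^{-\sigma_1}(e^{-i\tau A_\eps}-e^{-i\tau A^0})\bphi\|\le C\eps^\nu\|\wx^{\sigma_2}\bphi\|_{H^s}
\]
for all Schwartz functions $\bphi$, all $\tau\in\R$, and all small $\eps$. Then $s\ge\nu+1$, $\sigma_1\ge1$, and $\sigma_2\ge1$.
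\end{proposition}

\begin{proof}
The assumption gives $\cE_s(\eps,\infty,1)\le C\eps^\nu$. So $s\ge\nu+1$ by \eqref{loc}. For the remaining claims we may increase $s$ to an integer.

Fix a Schwartz function $\bphi\ne0$. Put $\tau=\eps^{-\nu}$, $\bv=(e^{-iV(\bD)}-I)\bphi\ne0$, and $\bv_\tau=e^{-i\tau A^0}\bv$.
We have $\tau(h_\eps(\bxi)-S(\bxi))\to V(\bxi)$ for each $\bxi$. By Lemma \ref{l:red} and dominated convergence,
\begin{equation}
\label{pair}
((e^{-i\tau A_\eps}-e^{-i\tau A^0})\bphi,\bv_\tau)\to\|\bv\|^2>0,\qquad\eps\to0 .
\end{equation}
Moreover, $\|\wx^\sigma\bv_\tau\|_{H^s}\le C\tau^\sigma$ for $0\le\sigma\le1$. For $\sigma=0,1$ this is seen from the Fourier transform, and the other
cases follow by the H\"older inequality. If $\sigma_1<1$, the assumed estimate bounds the left-hand side of \eqref{pair} by
$C\eps^{\nu(1-\sigma_1)}$. If $\sigma_2<1$, we pass to the adjoint and apply the assumed estimate to $\bv_\tau$ at time $-\tau$. This gives the bound
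$C\eps^{\nu(1-\sigma_2)}$. Either bound contradicts \eqref{pair}.
\end{proof}

\subsection{Homogenization of the Cauchy problem}

Let $\bphi\in L_2(\R^d;\CC^n)$ and $\mathbf F\in L_{1,\mathrm{loc}}(\R;L_2(\R^d;\CC^n))$. Consider the problems
\[
i\partial_\tau\bu_\eps=A_\eps\bu_\eps+\mathbf F,\qquad i\partial_\tau\bu_0=A^0\bu_0+\mathbf F,\qquad
\bu_\eps(0)=\bu_0(0)=\bphi,
\]
and put
\[
\Delta_\eps(\tau)=\|\wx^{-1}(\bu_\eps(\tau)-\bu_0(\tau))\|_{L_2(\R^d)}+\|\bu_\eps(\tau)-W_\eps\bu_0(\tau)\|_{L_2(\R^d)} .
\]

\begin{thm}
$1^\circ$. Let $l\in\{1,\dots,\kappa\}$. For $\tau\in\R$ and $0<\eps\le1$ we have
\[
\Delta_\eps(\tau)\le C\eps^l\bigl(\|\wx\bphi\|_{H^{l+1}}+\|\wx\mathbf F\|_{L_1((0,\tau);H^{l+1})}\bigr),
\]
where $C$ does not depend on $\tau$.

\noindent$2^\circ$. If $\bphi\in L_2$ and $\mathbf F\in L_1(\R;L_2)$, then $\sup_{\tau\in\R}\Delta_\eps(\tau)\to0$ as $\eps\to0$.
\end{thm}

\begin{proof}
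The Duhamel formula gives
\[
\bu_\eps(\tau)=e^{-i\tau A_\eps}\bphi-i\int_0^\tau e^{-i(\tau-\tau')A_\eps}\mathbf F(\tau')\,d\tau',
\]
and similarly for $\bu_0$. Since $W_\eps$ does not depend on time, it can be taken under the integral sign. So $1^\circ$ follows from \eqref{u1} and \eqref{u2}.
Next, $\sup_\tau\Delta_\eps(\tau)$ is a seminorm of the pair $(\bphi,\mathbf F)$, bounded by $4(\|\bphi\|+\|\mathbf F\|_{L_1(\R;L_2)})$. By $1^\circ$, it tends to zero
on a dense set of pairs. This proves $2^\circ$.
\end{proof}

\end{document}
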